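\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\st}{\mathcal{S}}
\newcommand{\cons}{\mathcal{C}}
\newcommand{\lad}{\mathcal{L}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{\Large A Short Proof of Fast Consensus and Metastability\\ in a Highly Polarized Social Network}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

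\maketitle

\begin{abstract}
In the Galves--Laxa model of a social network, a consensus forms almost at once and is metastable when the polarization coefficient $\beta$ diverges. We give a short, self-contained proof. A single inequality for the mean hitting time of the ladder lists shows that the network spends a fraction $O(e^{-\beta})$ of its time away from them. By symmetry, the time spent on the ladder lists before the consensus is reversed is exactly exponential. Together these facts give the exponential law of the reversal time, with an error $O(e^{-\beta})$.
\end{abstract}

\section{Introduction}

Public opinion can stay still for a long time and then swing within days. With the Brazilian elections of 2018 and 2022 in mind, \citet{GL} proposed a stochastic model of a social network with the following rules.

\begin{enumerate}
\item Each of $N$ actors is subject to an integer social pressure.
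\item Actors express opinions $+1$ or $-1$ at random times. The rate of an opinion is exponential in the pressure toward it, on a scale set by a polarization coefficient $\beta$.
\item The pressure on the speaker returns to zero. The pressure on everybody else moves one unit toward the opinion expressed.
\end{enumerate}

They proved that for large $\beta$ the network quickly reaches a \emph{ladder list}, in which the pressures are $0,1,\ldots,N-1$ or their opposites, and that the invariant measure concentrates on these lists. They also proved that the time needed to reverse a consensus is asymptotically exponential, which is metastability in the sense of \citet{CGOV}. The purpose of this article is to obtain these results by a simpler argument.

The original proof has several layers. Existence comes from a Poisson construction in the plane. Concentration comes from list-by-list estimates on the invariant measure of the jump chain, through Kac's lemma. For metastability, a quantile of the reversal time is bounded from below, an approximate lack of memory is iterated along dyadic times, and uniform integrability is established to replace the quantile by the mean. \citet{PL} extend the results to more than two opinions, with an explicit error in the exponential law, and they follow \citet{GL} for existence and for the approach to the ladder lists. Ladder lists also appear in the neuronal model of \citet{Laxa}. General criteria for asymptotically exponential hitting times are given by \citet{Keilson}, \citet{FMNS} and \citet{LM}, among others. We use no result from any of these articles.

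Informally, our proof goes as follows. The mean number of jumps needed to reach a ladder list is bounded, uniformly in $\beta$ and in the initial list. This alone gives existence and ergodicity (Theorem \ref{thm:existence}). It also shows that the mean hitting time $h$ of the set $\lad$ of ladder lists satisfies
\[
\G h\leq O(e^{-\beta})-\one_{\lad^c},
\]
where $\G$ is the generator. In the long run, this inequality gives the concentration of the invariant measure (Theorem \ref{thm:fast}). Stopped at the reversal time, it says that almost all the time before the reversal is spent on positive ladder lists. These lists are permutations of one another, so the time spent on them is \emph{exactly} exponential, for every $\beta$. Metastability follows at once, already normalized by the mean (Theorem \ref{thm:meta}). The same tools treat the network influenced by a robot (Theorem \ref{thm:robot}).

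The ingredients have known sources. Following the most likely moves to a ladder list is the idea of Proposition 5 of \citet{GL}. Our Lemma \ref{lem:greedy} is a weaker form of it, with a shorter proof based on the same observation about consecutive pressures. The stability of lists with distinct pressures is used in their Proposition 11. Lemma \ref{lem:drift} is the usual Foster--Lyapunov comparison; see \citet{MT}. The exponential law of the time spent at one state is classical, and discarding the time spent outside the wells is the principle of the trace approach of \citet{BL}. Our contribution is to reduce both fast consensus and metastability to the inequality above, and to prove that inequality directly.

Sections \ref{sec:model} and \ref{sec:robot} contain the definitions and the statements, without and with the robot. Section \ref{sec:aux} contains the hitting estimates. Theorems \ref{thm:existence} to \ref{thm:robot} are proved in Sections \ref{sec:existence} to \ref{sec:proofrobot}, and Section \ref{sec:discussion} is a brief discussion.

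\section{Definitions, notation and main results}\label{sec:model}

Fix $N\geq3$ and $\beta\geq0$. The actors form the set $\A=\{1,\ldots,N\}$, and the lists of social pressures form the set
\[
\st:=\{u\in\mathbb{Z}^{\A}: u(a)=0\text{ for some }a\in\A\}.
\]
A \emph{move} is a pair $(a,o)\in\A\times\{-1,+1\}$, meaning that actor $a$ expresses opinion $o$. It occurs at rate $e^{\beta o u(a)}$ and turns $u$ into the list $\pi^{a,o}(u)$ given by
\[
\pi^{a,o}(u)(a):=0,\qquad \pi^{a,o}(u)(b):=u(b)+o\quad\text{for }b\neq a.
\]
The network is the right-continuous Markov jump process $(U_t)$ with generator
\[
\G f(u):=\sum_{a,o}e^{\beta o u(a)}\big[f(\pi^{a,o}(u))-f(u)\big].
\]
Its jump times are $T_1<T_2<\cdots$, and $\P_u$, $\E_u$ refer to the initial list $u$. The hitting time of $B\subset\st$ is $R(B):=\inf\{t\geq0:U_t\in B\}$. The dynamics is invariant under permutations of the actors and under $u\mapsto-u$.

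The sets of positive consensus lists and of positive ladder lists are
\[
\cons^+:=\{u\in\st\setminus\{\vec0\}:u(a)\geq0\text{ for all }a\},\qquad
\lad^+:=\{u\in\st:u(\A)=\{0,\ldots,N-1\}\}.
\]
We put $\cons^-:=-\cons^+$, $\lad^-:=-\lad^+$ and $\lad:=\lad^+\cup\lad^-$. We also fix the constants
\[
K:=3N(2N)^{3N},\qquad C:=8NK^2.
\]

The following are Theorems 1, 2 and 3 of \citet{GL}, with rates of convergence added.

\begin{theorem}\label{thm:existence}
For every $\beta\geq0$ the following holds.
\begin{enumerate}
\item For every $u\in\st$, $\P_u(\sup_nT_n=+\infty)=1$.
\item The process has a unique invariant probability measure $\mu^\beta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:fast}
For every $\beta\geq0$ the following holds.
\begin{enumerate}
\item $\mu^\beta(\lad)\geq1-Ce^{-\beta}$.
\item For every $\delta>0$,
\[
\sup_{u\in\st\setminus\{\vec0\}}\P_u\big(R(\lad)>e^{-\beta(1-\delta)}\big)\leq Ce^{-\beta\delta}.
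\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:meta}
Let $v\in\cons^+$ and $\tau:=R(\cons^-)$, and let $X$ be exponential with mean $1$. Under $\P_v$, the ratio $\tau/\E_v\tau$ converges in distribution to $X$ as $\beta\to+\infty$. More precisely, for every $\beta\geq0$ and every $1$-Lipschitz function $\varphi$,
\[
\big|\E_v\,\varphi(\tau/\E_v\tau)-\E\,\varphi(X)\big|\leq Ce^{-\beta}.
\]
\end{theorem}

\section{The social network under the influence of a robot}\label{sec:robot}

A robot of strength $\alpha$ expresses the opinion $+1$ at the constant rate $e^{\beta\alpha}$, and each time adds one unit to all the pressures. The resulting process lives on $\mathbb{Z}^{\A}$ and has generator
\[
\hat\G f(u):=\G f(u)+e^{\beta\alpha}\big[f(u+\vec1\,)-f(u)\big],\qquad \vec1:=(1,\ldots,1).
\]
We write $\hat\P_u$, $\hat\E_u$ for its law and expectation. Let $\hat\lad$ be the set of lists whose pressures are distinct and belong to $\{0,\ldots,\lfloor\alpha\rfloor+1\}$. The next statement contains Theorem 4 of \citet{GL}. It plays no role in the proofs of the first three theorems.

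\begin{theorem}\label{thm:robot}
Let $\alpha>N-1$. The process with a robot does not explode and has a unique invariant probability measure $\nu^{\beta,\alpha}$. Moreover, the following holds.
\begin{enumerate}
\item There is a constant $\hat C$, depending only on $N$, such that $\nu^{\beta,\alpha}(\hat\lad)\geq1-\hat Ce^{-\beta}$ for every $\beta\geq0$.
\item For every $\delta>0$,
\[
\sup_{u\in\mathbb{Z}^{\A}}\hat\P_u\big(R(\hat\lad)>e^{-\beta\alpha(1-\delta)}\big)\to0\quad\text{as }\beta\to+\infty.
\]
\end{enumerate}
\end{theorem}

\section{Auxiliary notation and results}\label{sec:aux}

\noindent\textbf{Additional notation}
\begin{itemize}
\item $\|u\|:=\max_a|u(a)|$.
\item $q(u):=\sum_{a,o}e^{\beta ou(a)}$ is the total jump rate. Note that $q(u)\geq2N$ and $q(u)\geq e^{\beta\|u\|}$.
\item A move $(a,o)$ is \emph{greedy} at $u$ if $o\,u(a)=\|u\|$. It has the largest of the $2N$ rates, so it is the next move with probability at least $1/(2N)$.
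\item $J$ is the number of jumps needed to reach $\lad$, and $h(u):=\E_uR(\lad)$.
\item $\dist^+$ is the set of lists in $\cons^+$ whose pressures are distinct.
\end{itemize}

\begin{lemma}\label{lem:greedy}
From any $u\in\st$, some sequence of at most $3N$ greedy moves leads to $\lad$. Consequently $\E_uJ\leq K$.
\end{lemma}

\begin{proof}
The \emph{block} of a list is the largest interval of integers that contains $0$ and consists of values of the list. Call $u$ \emph{full} if its block contains $\|u\|$ or $-\|u\|$.

If $u$ is not full, the speaker of a greedy move $(a,o)$ lies outside the block $I$. After the move, the actors that were in $I$ fill the interval $I+o$, which contains $o$, and the speaker is at $0$. So the number of actors in the block increases. Hence at most $N-1$ greedy moves lead to a full list.

By symmetry, suppose that this list takes the values $0,1,\ldots,m$, where $m$ is its norm. Let an actor with pressure $m$ express $+1$, which is a greedy move. The new list takes the values $0,1,\ldots,m$, and all its values lie in $[-m,m+1]$. So it again takes every value from $0$ to its norm, and we can repeat. Make $2N-1$ such moves. As there are only $N$ actors, every list along the way has norm at most $N-1$. An actor who stayed silent would gain $2N-1$ units, so every actor speaks. The final pressure of an actor is then the number of moves made since it last spoke. These numbers are distinct and belong to $\{0,\ldots,N-1\}$, so the final list is in $\lad^+$.

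Thus $\P_u(J\leq3N)\geq(2N)^{-3N}$ for all $u$, and the Markov property gives $\E_uJ\leq3N(2N)^{3N}$.
\end{proof}

We now pass from the number of jumps to time.

\begin{lemma}\label{lem:time}
Let $B\subset\st$ and $r>0$. Suppose that at every list of $B$ we have $q\geq r$, and the moves that leave $B$ have total rate at most $N$. Then, for $u\in B$,
\[
\P_u\big(R(B^c)\leq R(\lad)\big)\leq NK/r\qquad\text{and}\qquad h(u)\leq K^2/r.
\]
\end{lemma}

\begin{proof}
Up to time $\sigma:=R(\lad\cup B^c)$ there are at most $J$ jumps, all made from $B$. Given the past, each of them takes mean time at most $1/r$ and leaves $B$ with probability at most $N/r$. Summing over the jumps and using $\E_uJ\leq K$, we get
\[
\E_u\sigma\leq K/r\qquad\text{and}\qquad\P_u(U_\sigma\notin B)\leq NK/r.
\]
The second bound is the first claim. The first bound, applied with $B=\st$ and $r=2N$, shows that $h\leq K/(2N)$ everywhere. By the strong Markov property at $\sigma$,
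\[
h(u)\leq\frac Kr+\frac{NK}r\cdot\frac K{2N}\leq\frac{K^2}r.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:sets}
Lemma \ref{lem:time} applies to $\st\setminus\{\vec0\}$ and to $\cons^+$ with $r=e^\beta$, and to $\dist^+$ with $r=e^{\beta(N-1)}$.
\end{corollary}

\begin{proof}
The bounds on $q$ follow from $q(u)\geq e^{\beta\|u\|}$. A move $(a,o)$ leads to $\vec0$ only if $u(b)=-o$ for all $b\neq a$, which forces $u(a)=0$. So there is at most one such move, and its rate is $1$. The sets $\cons^+$ and $\dist^+$ are stable under all moves with $o=+1$, and on these sets each of the $N$ moves with $o=-1$ has rate at most $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:existence}}\label{sec:existence}

\begin{proof}
The jump chain is irreducible. Indeed, given $v\in\st$, order the actors as $a_1,\ldots,a_N$ with $v(a_N)=0$. Let $a_1$ speak and then, for $i=2,\ldots,N$, let $a_i$ express a nonempty string of opinions with sum $v(a_{i-1})-v(a_i)$. The resulting list is $v$.

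By Lemma \ref{lem:greedy}, the jump chain returns to the finite set $\lad$ in at most $K+1$ steps on average. It is therefore positive recurrent, with an invariant probability measure $\tilde\mu$. A process whose jump chain is irreducible and recurrent does not explode, and its invariant measures are the multiples of $\tilde\mu/q$ \citep[Sections 2.7 and 3.5]{Norris}. This measure is finite because $q\geq2N$.
\end{proof}

In particular the process is irreducible and positive recurrent, so the hitting time of any nonempty set has finite mean.

\section{Proof of Theorem \ref{thm:fast}}\label{sec:fast}

The next inequality is the main estimate of the article.

\begin{proposition}\label{prop:key}
Let $\varepsilon:=2NK^2e^{-\beta}$. Then $\G h\leq\varepsilon-\one_{\lad^c}$.
\end{proposition}

\begin{proof}
Outside $\lad$, conditioning on the first jump gives $\G h=-1$. By symmetry it remains to consider $l\in\lad^+$, where
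\[
\G h(l)=\sum_{a,o}e^{\beta ol(a)}\,h(\pi^{a,o}(l)).
\]
By Corollary \ref{cor:sets}, each of the $2N$ terms is at most $K^2e^{-\beta}$, as follows.
\begin{itemize}
\item The greedy move leads to $\lad^+$, where $h=0$.
\item Any other move with $o=+1$ has rate at most $e^{\beta(N-2)}$. It leads to $\dist^+$, where $h\leq K^2e^{-\beta(N-1)}$.
\item A move with $o=-1$ has rate at most $1$. The $N-1\geq2$ other actors keep distinct pressures, so it leads to a non-null list, where $h\leq K^2e^{-\beta}$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:drift}
Suppose that $f\geq0$ and $\G f\leq c-\one_B$, with $c\geq0$. Then, for every $u$ and every stopping time $\sigma$ with finite mean,
\[
\E_u\int_0^\sigma\one_B(U_t)\,dt\leq f(u)+c\,\E_u\sigma.
\]
In particular $\mu^\beta(B)\leq c$.
\end{lemma}

\begin{proof}
Only finitely many lists can be reached in $n$ jumps, so Dynkin's formula holds at time $\sigma\wedge T_n$. It gives
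\[
0\leq\E_uf(U_{\sigma\wedge T_n})\leq f(u)+c\,\E_u\sigma-\E_u\int_0^{\sigma\wedge T_n}\one_B(U_t)\,dt.
\]
Letting $n\to\infty$ proves the first claim. For the second, take $\sigma=t$, divide by $t$ and let $t\to\infty$, using the ergodic theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Proposition \ref{prop:key} and Lemma \ref{lem:drift} give $\mu^\beta(\lad^c)\leq\varepsilon$, which proves Part 1. For $u\neq\vec0$, Corollary \ref{cor:sets} gives $\E_uR(\lad)\leq K^2e^{-\beta}$, and Part 2 follows from Markov's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:meta}}\label{sec:meta}

We compare $\tau=R(\cons^-)$ with the time spent on positive ladder lists before the reversal,
\[
Z:=\int_0^\tau\one_{\lad^+}(U_t)\,dt.
\]

\begin{lemma}\label{lem:exact}
There is $\theta=\theta(N,\beta)\in(0,\infty)$ such that, for all $v\in\cons^+$ and $t\geq0$,
\[
\P_v(Z>t)=\P_v(Z>0)\,e^{-t/\theta}.
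\]
\end{lemma}

\begin{proof}
Permutations of the actors preserve $\cons^-$ and act transitively on $\lad^+$. So $F(t):=\P_l(Z>t)$ is the same for all $l\in\lad^+$.

Given $s\geq0$, let $\rho$ be the infimum of the times by which the process has spent more than $s$ units of time in $\lad^+$. Then $\{Z>s\}=\{\rho<\tau\}$. On this event the time spent in $\lad^+$ up to $\rho$ equals $s$, and $U_\rho\in\lad^+$ by right-continuity. The strong Markov property at $\rho$ gives
\[
\P_v(Z>s+t)=\P_v(Z>s)\,F(t).
\]
Taking $v\in\lad^+$ yields $F(s+t)=F(s)F(t)$. Since $0<Z<\infty$ almost surely under $\P_l$, it follows that $F(t)=e^{-t/\theta}$ with $\theta\in(0,\infty)$. Taking $s=0$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meta}]
Put
\[
M:=\E_v\tau,\qquad p:=\P_v(Z>0),\qquad\eta:=\E_v[\tau-Z]/M.
\]
We first check that $1-p$ and $\eta$ are small. If the process reaches $\lad$ before leaving $\cons^+$, then $Z>0$. Hence, by Corollary \ref{cor:sets},
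\[
1-p\leq NKe^{-\beta}.
\]
Since $\lad^-\subset\cons^-$, the difference $\tau-Z$ is the time spent outside $\lad$ before $\tau$. By Proposition \ref{prop:key} and Lemma \ref{lem:drift}, its mean is at most $h(v)+\varepsilon M$. Also $M\geq1/N$, because the process leaves $\cons^+$ at rate at most $N$. Therefore
\[
\eta\leq Nh(v)+\varepsilon\leq3NK^2e^{-\beta}.
\]

By Lemma \ref{lem:exact}, $Z$ has the law of $\theta\xi X$, where $\xi$ is a Bernoulli variable with mean $p$, independent of $X$. In particular $p\theta/M=\E_vZ/M=1-\eta$. For a $1$-Lipschitz function $\varphi$, we conclude that
\begin{align*}
\big|\E_v\,\varphi(\tau/M)-\E\,\varphi(X)\big|
&\leq\E_v|\tau-Z|/M+\E\,\big|\theta\xi X/M-X\big|\\
&=\eta+|1-\eta-p|+(1-p)\\
&\leq2\eta+2(1-p)\leq Ce^{-\beta}.\qedhere
\end{align*}
\end{proof}

The proof did not need $\E_v\tau$ to be large. That it is large \citep[cf.][Proposition 9]{GL} follows from the same inspection of moves as in Proposition \ref{prop:key}.

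\begin{remark}
For every $v\in\cons^+$, $\E_v\tau\geq(e^\beta-NK)/(2N^2K)$.
\end{remark}

\begin{proof}
Let $\psi(u):=\P_u(\tau<R(\lad^+))$. Then $\psi=0$ on $\lad^+$, $\psi=1$ on $\cons^-$, and $\G\psi=0$ elsewhere. By Corollary \ref{cor:sets}, $\psi\leq NKe^{-\beta}$ on $\cons^+$ and $\psi\leq NKe^{-\beta(N-1)}$ on $\dist^+$.

From $l\in\lad^+$, a move with $o=+1$ either leads to $\lad^+$, or has rate at most $e^{\beta(N-2)}$ and leads to $\dist^+$. A move with $o=-1$ either has rate at most $e^{-\beta}$, or is made by the actor with pressure $0$, has rate $1$ and leads to $\cons^+$. So $\G\psi(l)\leq2N^2Ke^{-\beta}$. Dynkin's formula at $\tau\wedge T_n$, with $n\to\infty$, gives $1-\psi(v)\leq2N^2Ke^{-\beta}\,\E_v\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:robot}}\label{sec:proofrobot}

Put $k:=\lfloor\alpha\rfloor+1$, so that $k\geq N$. The greedy move is now that of the robot if $\|u\|\leq\alpha$, and a move $(a,o)$ with $o\,u(a)=\|u\|$ otherwise. It has probability at least $1/(2N+1)$.

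\begin{lemma}\label{lem:robot}
From any list, greedy moves lead to $\hat\lad$ within $4k$ steps.
\end{lemma}

\begin{proof}
The robot makes at least one of any $N+1$ consecutive greedy moves. Otherwise some actor would speak twice, the second time with $|u(a)|\leq N-1<\alpha$, and that move would not be greedy.

Just after a greedy move of the robot, all pressures lie in $[2-k,k]$. From then on all greedy opinions are $+1$, because a greedy $-1$ requires a pressure below $-\alpha$. Let the robot act at steps $n\leq N+1$ and $n'$, with $2k-1\leq n'-n\leq2k-1+N$. An actor silent between these steps would gain at least $2k-1$ units, so every actor speaks. As in Lemma \ref{lem:greedy}, the pressures after step $n'\leq4k$ are distinct and nonnegative. They are also at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robot}]
By Lemma \ref{lem:robot}, the mean number of jumps needed to reach $\hat\lad$ is at most $4k(2N+1)^{4k}\leq b^k$, where $b:=4(2N+1)^4$. Every move of an actor lands in $\st$. So the lists accessible from $\st$ form the only closed communicating class, and this class contains the finite set $\hat\lad$. The arguments of Section \ref{sec:existence} and Lemma \ref{lem:drift} apply to it, and give non-explosion and the existence and uniqueness of $\nu:=\nu^{\beta,\alpha}$.

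All total jump rates are at least $e^{\beta\alpha}$. Hence $\hat\E_uR(\hat\lad)\leq b^ke^{-\beta\alpha}$ for every $u$, and Part 2 follows from Markov's inequality.

For Part 1 we take $\hat C:=b^3$. We may assume that $e^\beta\geq b^3$, since otherwise the claim is trivial. As $\alpha-1\geq k-2\geq k/3$, we then have $b^ke^{-\beta\alpha}\leq e^{-\beta}$.

Let $\hat\dist\supset\hat\lad$ be the set of lists with distinct nonnegative pressures, and let $g(u):=\hat\E_uR(\hat\dist)\leq e^{-\beta}$. Only opinions $-1$ can leave $\hat\dist$, and their total rate there is at most $N$. So $\hat\G g\leq Ne^{-\beta}-\one_{\hat\dist^c}$, and Lemma \ref{lem:drift} gives $\nu(\hat\dist^c)\leq Ne^{-\beta}$.

Finally, let $f(u):=\sum_a|u(a)|$. A move of the robot increases $f$ by at most $N$, and the increment of $f$ under $(a,o)$ is at most $N-1-|u(a)|$. Thus every move that increases $f$ has rate at most $e^{\beta k}$. If $\|u\|>k$, the greedy move decreases $f$ by at least $1$ and has rate at least $e^{\beta(k+1)}$. Therefore
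\[
\hat\G f(u)\leq2N^2e^{\beta k}-e^{\beta(k+1)}\one\{\|u\|>k\}.
\]
Lemma \ref{lem:drift}, applied to $e^{-\beta(k+1)}f$, gives $\nu(\|u\|>k)\leq2N^2e^{-\beta}$. Since $\hat\lad=\hat\dist\cap\{\|u\|\leq k\}$, we obtain $\nu(\hat\lad^c)\leq(N+2N^2)e^{-\beta}\leq\hat Ce^{-\beta}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The argument never uses the fact that the most likely moves become overwhelmingly likely as $\beta$ grows. One greedy path to a ladder list is enough, because it bounds the mean number of jumps. The factor $e^{-\beta}$ then comes from comparing rates in Proposition \ref{prop:key}.

Applying Theorem \ref{thm:meta} to piecewise linear approximations of an indicator, of width $e^{-\beta/2}$, gives
\[
\sup_{t\geq0}\big|\P_v(\tau>t\,\E_v\tau)-e^{-t}\big|\leq(C+1)e^{-\beta/2}.
\]
For two opinions, this improves on the bound $C_1\beta^3e^{-C_2\beta}$, with $C_2<1/2$, of \citet[Theorem 3]{PL}. We have not treated their model with more opinions. We have also made no attempt to optimize the dependence of the constants on $N$, or to find the exact order of $\E_v\tau$.

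\end{document}
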